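\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tfour}{\ensuremath{\overrightarrow{\Theta_4}}}
\newcommand{\tsix}{\ensuremath{\overrightarrow{\Theta_6}}}
\newcommand{\tkay}{\ensuremath{\overrightarrow{\Theta_k}}}
\newcommand{\Pst}{\mathcal{P}(s,t)}

\title{A Staircase Proof of the Routing Ratio of Directed Theta-Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, De Carufel, Hill and Smid proved that their one-bit $Greedy/Sweep$ algorithm routes between any two vertices $s$ and $t$ of the directed $\Theta_4$-graph along a path of length at most $17$ times the distance from $s$ to $t$. We give a short, self-contained proof of this theorem. The vertices at which the algorithm would take a greedy step form two staircases through $t$, and the greedy edge leaving such a vertex is no longer than the adjacent stair. This bounds all greedy edges at once, regardless of the order in which they are used. The same argument gives the bound $\sqrt{290}$ for the memoryless version of the algorithm.
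\end{abstract}

\section{Introduction}

A message travelling through a geometric network often has to be forwarded by vertices that see only their own neighbours. A routing algorithm is \emph{local} if it chooses each edge from the positions of the current vertex, its neighbours and the destination, together with a constant amount of memory. Edges are weighted by Euclidean length. The algorithm has \emph{routing ratio} at most $c$ if its path from $s$ to $t$ always has length at most $c\cdot L_2(s,t)$, where $L_p$ denotes distance in the $L_p$-metric. A graph has \emph{spanning ratio} at most $c$ if such a path exists for every pair $s,t$. An upper bound on the first ratio is therefore an upper bound on the second.

\subsection{$\Theta$-graphs}

Split the plane around each point $u$ of a finite set $P$ into $k$ cones of equal angle, using the same directions at every point. In each cone that contains a point of $P$, direct an edge from $u$ to the point whose projection onto the bisector of the cone is nearest to $u$. This gives the \tkay-graph, and forgetting the directions gives the $\Theta_k$-graph. The construction is due to Clarkson~\cite{clarkson} and to Keil and Gutwin~\cite{keil}. Barba et al.~\cite{barba} were the first to bound the spanning ratio of $\Theta_4$, obtaining an upper bound of about $237$ and a lower bound of $7$. Bose, De Carufel, Hill and Smid~\cite{bchs} reduced the upper bound to $17$, even for \tfour. For \tsix, the upper bound of $7$ by Akitaya et al.~\cite{akitaya} was recently improved to the tight value $5$~\cite{six}.

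\subsection{Local Routing}

For $k\geq 7$, always following the edge in the cone that contains $t$ gives a constant routing ratio~\cite{ruppert}. For $k=4$ such a path can spiral around $t$ many times. The $Greedy/Sweep$ algorithm of~\cite{bchs} avoids this by first moving as far as it can towards a fixed diagonal line through $t$. Its routing ratio is at most $17$, and examples in~\cite{bchs} show that this constant cannot be lowered for this algorithm. Local routing algorithms were later found for the directed Yao graphs with four cones, in the $L_2$-metric~\cite{yao} and in the $L_\infty$-metric~\cite{yaoinf}.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{bchs}, for the same algorithm, under the same hypotheses and with the same constant.

The analysis in~\cite{bchs} cuts the path into phases and attaches a bounding triangle to each phase. It proves these triangles empty by examining three configurations, and then uses the order of the phases to show that, within each of four regions around $t$, their projections are disjoint. A potential function, analyzed in two cases, charges the phases to these projections. Our proof needs no phases, bounding triangles or projections, and it never compares one greedy edge with another. Instead, Lemma~\ref{lem:greedy} bounds the total length of \emph{all} greedy edges leaving vertices in a square around $t$, whether or not the path uses them, by the length of two staircases. A telescoping sum then handles the sweeping edges.

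Several ingredients are not ours. The algorithm and the statement of Lemma~\ref{lem:square} are from~\cite{bchs}, and Lemma~\ref{lem:sweep} is an edge-by-edge form of the potential argument there. We recall the distance to the diagonal being used in a similar way in~\cite{yao}. Clean vertices go back to the \emph{$t$-protected} points of Barba et al.~\cite{barba}, who also confine their paths to a square centred at $t$, and who use induction on the number of protected points in the rectangle spanned by $s$ and $t$. That the maxima of a planar point set form a staircase is classical; see~\cite{klp}. Our contribution is to charge the greedy edges to these staircases. The proofs below use no result from the literature.

Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:analysis} proves the bound of $17$. Section~\ref{sec:bit} treats the memoryless version, and Section~\ref{sec:concl} concludes.

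\section{Algorithm}\label{sec:alg}

\subsection{Preliminaries}

As in~\cite{bchs}, we assume general position: no line through two vertices is horizontal, vertical, or of slope $\pm1$. We write $u=(x_u,y_u)$. The cones $C_0^u,C_1^u,C_2^u,C_3^u$ are the open quadrants to the south-east, north-east, north-west and south-west of $u$, in that order. If $w$ lies in one of them, then its projection onto the bisector is at distance $L_1(u,w)/\sqrt2$ from $u$. Hence $u$ has one outgoing edge $(u,v)$ in each cone that contains a vertex, and
\begin{equation}\label{eq:nearest}
L_1(u,v)\leq L_1(u,w)\quad\text{for every vertex $w$ in the same cone of $u$ as $v$.}
\end{equation}

The \emph{diagonals} of the target $t$ are the lines $\ell_t^-$ and $\ell_t^+$ through $t$ of slopes $-1$ and $+1$. Let $d$ be one of them and let $u\neq t$ be a vertex. Exactly one cone of $u$ has both of its boundary rays meeting $d$. This cone \emph{faces} $d$, and $T(u,d)$ denotes the triangle that $d$ cuts from it, including the side on $d$. The vertex $u$ is \emph{clean} if $T(u,d)$ contains no vertex. For example, if $d=\ell_t^-$ and $u$ is below $d$, then $u$ is clean exactly when no vertex on or below $d$ lies in $C_1^u$.

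\subsection{Routing Model}

At a vertex $u$, the algorithm knows $u$, the target $t$, and the endpoints of the at most four edges leaving $u$. The message also carries one bit, set at the source $s\neq t$, that names a diagonal $d$.

\subsection{The $Greedy/Sweep$ Algorithm}

The source sets $d=\ell_t^-$ if $s\in C_0^t\cup C_2^t$, and $d=\ell_t^+$ otherwise. While the current vertex $u$ is not $t$, the algorithm takes one of two steps.
\begin{itemize}
\item \emph{Sweeping step.} If $u$ is not clean, follow the edge in the cone of $u$ that faces $d$.
\item \emph{Greedy step.} If $u$ is clean, follow the edge in the cone of $u$ that contains $t$.
\end{itemize}
In both cases the cone contains a vertex, so the edge exists. By~\eqref{eq:nearest}, $T(u,d)$ contains a vertex if and only if it contains a neighbour of $u$. Thus cleanness can be tested locally, and a sweeping step ends in $T(u,d)$. If $t$ is the only vertex in $T(u,d)$, then both rules select the edge $(u,t)$, so the path does not depend on whether such a vertex $u$ is called clean.

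\section{Analysis}\label{sec:analysis}

Place $t$ at the origin. Reflecting $P$ and $d$ together in a coordinate axis preserves the graph, all distances and both kinds of step, and it exchanges the two diagonals. We may therefore assume that $d=\ell_t^-$, the line $x+y=0$. Let $\Pst$ be the path followed by the algorithm, let $R=L_\infty(s,t)$, and let $Q$ be the square $[-R,R]^2$. The three lemmas of this section do not depend on how $d$ was chosen.

\begin{lemma}\label{lem:square}
Every step $(u,v)$ satisfies $L_\infty(v,t)<L_\infty(u,t)$.
\end{lemma}

\begin{proof}
For this proof only, reflect in the axes so that $v\in C_1^u$. Then $x_v+y_v\leq0$. Indeed, for a sweeping step $C_1^u$ faces the reflected diagonal, which must be $x+y=0$, and $v$ does not lie beyond it. For a greedy step $t\in C_1^u$, and the inequality is~\eqref{eq:nearest} with $w=t$. Hence
\[
x_u<x_v\leq -y_v<-y_u ,
\]
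so both $|x_v|$ and $|y_v|$ are smaller than $\max\{|x_u|,|y_u|\}$.
\end{proof}

As $P$ is finite and a step is available at every vertex other than $t$, we obtain the following.

\begin{corollary}\label{cor:simple}
The path $\Pst$ stays in $Q$, visits no vertex twice, and ends at $t$.
\end{corollary}

Let $G$ and $S$ be the total $L_1$-lengths of the greedy steps and of the sweeping steps of $\Pst$, respectively.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (-3,-3) rectangle (3,3);
\node[gray] at (2.65,2.65) {$Q$};
\draw[dashed] (-3,3) -- (3,-3);
\node at (1.75,-1.3) {$d$};
\coordinate (a) at (-2.7,2.1);
\coordinate (b) at (-1.9,0.7);
\coordinate (t) at (0,0);
\coordinate (c) at (0.8,-1.6);
\coordinate (e) at (2.2,-2.6);
\coordinate (q) at (-1.5,-0.9);
\coordinate (z) at (-1.6,1.9);
\draw[gray!60,line width=2pt] (a) |- (b) |- (t) |- (c) |- (e);
\draw[->,blue,thick,shorten >=3pt] (a) -- (z);
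\draw[->,blue,thick,shorten >=3pt] (b) -- (q);
\draw[->,blue,thick,shorten >=3pt] (c) -- (t);
\draw[->,blue,thick,shorten >=3pt] (e) -- (c);
\foreach \p in {a,b,t,c,e} \fill (\p) circle (2.2pt);
\foreach \p in {q,z} \draw[fill=white] (\p) circle (2.2pt);
\node[above] at (a) {$w_0$};
\node[above right] at (b) {$w_1$};
\node[above right] at (t) {$t=w_2$};
\node[below left] at (c) {$w_3$};
\node[below] at (e) {$w_4$};
\end{tikzpicture}
\caption{The staircase formed by $t$ and the clean vertices below $d$. Each greedy edge (blue) has $L_1$-length at most that of the stair (grey) leading from its tail towards $t$.}\label{fig:stairs}
\end{figure}

\begin{lemma}\label{lem:greedy}
$G\leq 8R$.
\end{lemma}

\begin{proof}
Let $w_0,\dots,w_m$ be $t$ and all clean vertices of $Q$ below $d$, listed from left to right; see Figure~\ref{fig:stairs}. None of these points lies to the north-east of another: a clean vertex below $d$ has no vertex on or below $d$ to its north-east, and neither does $t$. So their $y$-coordinates decrease along the list, and
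\[
\sum_{i=1}^{m}L_1(w_{i-1},w_i)=(x_{w_m}-x_{w_0})+(y_{w_0}-y_{w_m})\leq 4R .
\]
Let $t=w_j$. If $i<j$, then $w_{i+1}$ and $t$ both lie south-east of $w_i$, so by~\eqref{eq:nearest} the greedy edge leaving $w_i$ has $L_1$-length at most $L_1(w_i,w_{i+1})$. If $i>j$, then $w_{i-1}$ and $t$ both lie north-west of $w_i$, and the bound is $L_1(w_{i-1},w_i)$. Each term of the sum is used once, so these greedy edges have total $L_1$-length at most $4R$.

A half-turn about $t$ gives the same bound for the clean vertices of $Q$ above $d$. By Corollary~\ref{cor:simple}, every greedy step of $\Pst$ is one of the edges counted, and none is taken twice.
\end{proof}

Let $h(u)=|x_u+y_u|$, which is the $L_1$-distance from $u$ to $d$.

\begin{lemma}\label{lem:sweep}
$S\leq h(s)+G$.
\end{lemma}

\begin{proof}
A sweeping step $(u,v)$ moves both coordinates towards $d$ and does not cross $d$, so $h(u)-h(v)=L_1(u,v)$. A greedy step $(u,v)$ has $h(u)-h(v)\geq -L_1(u,v)$ by the triangle inequality. Summing along the path gives $h(s)-h(t)\geq S-G$, and $h(t)=0$.
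\end{proof}

\begin{theorem}[Bose, De Carufel, Hill and Smid~\cite{bchs}]\label{thm:main}
For any two vertices $s$ and $t$ of a \tfour-graph, the $Greedy/Sweep$ algorithm reaches $t$ from $s$ along a path of length at most $17\cdot L_2(s,t)$.
\end{theorem}

\begin{proof}
The path reaches $t$ by Corollary~\ref{cor:simple}. Since $L_2\leq L_1$, Lemmas~\ref{lem:sweep} and~\ref{lem:greedy} bound its Euclidean length by
\begin{equation}\label{eq:total}
L_2(\Pst)\leq S+G\leq h(s)+2G\leq h(s)+16R .
\end{equation}
The algorithm chose $d=\ell_t^-$ because $x_s$ and $y_s$ have opposite signs. Hence $h(s)\leq R$, and the length is at most $17R\leq 17\cdot L_2(s,t)$.
\end{proof}

In particular, the \tfour-graph and the $\Theta_4$-graph have spanning ratio at most $17$.

\section{Removing the Diagonal-Bit}\label{sec:bit}

If the algorithm always uses $d=\ell_t^-$, it needs no memory. The choice of $d$ played no part in the derivation of~\eqref{eq:total}, so the second upper bound of~\cite{bchs} follows as well.

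\begin{theorem}[\cite{bchs}]
With the fixed diagonal $\ell_t^-$, the $Greedy/Sweep$ algorithm reaches $t$ from $s$ along a path of length at most $\sqrt{290}\cdot L_2(s,t)$.
\end{theorem}

\begin{proof}
Let $r=\min\{|x_s|,|y_s|\}$, so that $h(s)\leq R+r$. By~\eqref{eq:total} and the Cauchy--Schwarz inequality, the length is at most
\[
17R+r\leq\sqrt{17^2+1}\,\sqrt{R^2+r^2}=\sqrt{290}\cdot L_2(s,t).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

The constant $17$ arises as $1+2\cdot(4+4)$. Two staircases, each of length at most $4R$, pay for the greedy steps. They pay a second time for the sweeping steps that undo any movement away from the diagonal, and one further $R$ covers the distance from $s$ to the diagonal. Since $17$ is tight for this algorithm~\cite{bchs}, a smaller bound on the spanning ratio will require different paths. To our knowledge, the exact spanning ratios of \tfour{} and $\Theta_4$ are still open.

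\end{document}
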